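# Coherence of a Tonks-Girardeau gas with laser assisted tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that laser assisted tunneling realizes the ground state of hard-core bosons with complex hopping in a continuous Tonks-Girardeau gas, and we determine the distance over which it does so. The result holds in an infinite deep lattice, at any filling below one and any rational phase gradient, for exponentially many driving periods. Up to a small relative error, the one-body density matrix is that of the ground state times an explicit determinant. Without a phase imprint, a sudden switch-on succeeds only for the phase gradients $\pi$ and $\pm2\pi/3$, at special drive amplitudes. For alternating hopping at half filling it leaves a finite coherence length of $(\pi\omega/4J)^2$ sites, where $\omega$ is the driving frequency and $J$ the bare hopping. The largest natural orbital occupancy then saturates at $0.819\,\omega/J$. Three phase imprints extend the coherence to distances of order $(\omega/J)^4$.

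## I. Introduction

Synthetic magnetic fields bring the physics of charged particles within reach of experiments with neutral atoms [1]. In optical lattices they can be produced by laser assisted tunneling: a tilt suppresses the hopping, and a resonant running wave restores it with a position-dependent phase [2,3]. Condensates have been loaded into the resulting bands [4], and strongly correlated ground states are the natural next target.

Whether a driven interacting gas stays in such a state is a delicate question. Prethermalization theorems show that lattice spins and fermions heat exponentially slowly [5]. They concern bounded local interactions, and they do not fix the long-distance correlations of a gapless state. Floquet ground states of spin chains have recently been constructed variationally, with a stability argument that relies on a gap [6].

The Tonks-Girardeau gas [7] is a good test case. It is solvable, and its quasi-condensate is sensitive to a small density of excitations. Lelas *et al.* [8] simulated this gas in a continuous, tilted and driven lattice of 40 sites, for ten periods, with phase gradient $\pi$. At stroboscopic times, its momentum distribution and natural orbitals matched those of the ground state of hard-core bosons (HCB) with alternating hopping. Hiyane *et al.* [9] studied the tight-binding version numerically, on 120 sites and for several hundred periods. They observed a Floquet-Fermi sea whose formation depends on the initial phase of the drive. Neither work gives error bounds or treats the thermodynamic limit.

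Here we prove the correspondence of Ref. [8] for the infinite continuous system, with all Bloch bands retained. It holds for every rational phase gradient, and up to times exponentially large in the ratio of the band gap to the driving frequency. We also find its limits. A sudden switch-on requires a phase matching condition, which we solve completely. Even when the condition holds, the protocol of Ref. [8] destroys the quasi-condensate beyond a finite length. We compute this length and give a protocol that increases it. The main tool is a stability formula for the $r^{-1/2}$ decay of the density matrix, valid for any Slater state close to a Fermi sea.

Several ingredients are known. Rotating frames and kick operators for this drive were developed in Ref. [10], and the dependence of the hopping phases on the switch-on was noted in Ref. [11]. We use the symmetry of space-time crystals [12] and the method of exponentially accurate averaging [13]. Loss of coherence after quenches and under driving has been studied for HCB in Ref. [14]. The light-cone form of our exponent is the one suggested by the quasiparticle picture [15], although we do not assume that picture.

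## II. The Tonks-Girardeau gas near a Fermi sea

By the Fermi-Bose mapping [7], a Slater state of the gas is specified by the projector $\gamma$ onto the occupied fermionic orbitals. It evolves as $\gamma(t)=U(t)\gamma(0)U(t)^\dagger$, where $U$ is the single-particle propagator. We work directly on the infinite line. For $y<x$, let $\chi$ project onto $I=(y,x)$. The bosonic reduced single-particle density matrix (RSPDM) is Lenard's Fredholm minor [16], a determinant on $\mathbb C\oplus L^2(I)$:
$$
\rho(x,y)=\det\begin{pmatrix}\gamma(x,y)&-2\gamma(x,\cdot)\chi\\ \chi\gamma(\cdot,y)&1-2\chi\gamma\chi\end{pmatrix}.\tag{1}
$$
We write $\bar\chi=1-\chi$. The operator, trace and Hilbert-Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$.

Cell $m$ is the interval $[m-\frac12,m+\frac12)$. Let $v$ be a real normalized function supported in cell $0$, and define the isometry $V:\ell^2(\mathbb Z)\to L^2(\mathbb R)$ by $Ve_m=v(\cdot-m)$. Fix a filling $0<\nu<1$. Let $F$ be the lattice Fermi sea, whose symbol $F(k)$ is the indicator of $|k|<\pi\nu$. For phases $R=\operatorname{diag}(e^{i\theta_m})$, the reference state is
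$$
\gamma_0=VRFR^\dagger V^\dagger .
$$
In this state no cell holds more than one particle, so the sign factor of the mapping is exactly the Jordan-Wigner string. For $x$ in cell $m$ and $y$ in cell $m'$, its RSPDM is therefore
$$
\rho_0(x,y)=v(x-m)\,v(y-m')\,e^{i(\theta_m-\theta_{m'})}g_1(m-m').\tag{2}
$$
Here $g_1(r)=\langle \hat b_0^\dagger \hat b_r\rangle\ge0$ is the ground-state correlation of HCB with real positive hopping. It is known that, as $r\to\infty$ [17,18],
$$
g_1(r)\sim c_\nu r^{-1/2},\qquad c_\nu=\mathsf G(\tfrac12)^2\mathsf G(\tfrac32)^2\sqrt{\tfrac12\sin\pi\nu}\approx0.2942\sqrt{\sin\pi\nu},\tag{3}
$$
where $\mathsf G$ is the Barnes function.

We need one more published input. Let $D_r(b)$ be the $r\times r$ Toeplitz determinant with symbol $1+(e^{2\pi ib}-1)F(k)$. Then
$$
|D_r(b)|\le Cr^{-2b^2}\quad\text{uniformly for }\tfrac14\le b\le\tfrac12 .\tag{4}
$$
Indeed, up to a constant phase the symbol is $e^{-ik}$ times a pure-jump Fisher-Hartwig symbol with exponents $b$ and $1-b$. The determinant of the latter is $O(r^{-b^2-(1-b)^2})$. The factor $e^{-ik}$ multiplies its modulus by the modulus of a monic orthogonal polynomial at zero, which is $O(r^{1-2b})$. These are Theorem 1.1, Lemma 2.4 and Theorem 1.8 of Ref. [18], with uniformity stated in Remarks 1.6 and 1.9.

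For cells $m'\le m$, put $r=m-m'$ and $\ell=\ln(r+3)$. Let $\|\cdot\|_{mm'}$ be the $L^2$ norm of a kernel on this pair of cells. With $\chi$ projecting onto cells $m'+1,\dots,m$, define
$$
\Gamma=-\tfrac12\ln\det\!\big[1-4\chi(\gamma-\gamma_0)\bar\chi(\gamma-\gamma_0)\chi\big].\tag{5}
$$

**Lemma 1.** *Let $\gamma$ be an orthogonal projector such that $\|\gamma-\gamma_0\|\le\delta$, and $\|1_{\rm cell}(\gamma-\gamma_0)\|_2\le\delta$ for every cell. There are $c,C>0$, depending only on $\nu$, such that $\delta\ell^4\le c$ implies*
$$
\|\rho-e^{-\Gamma}\rho_0\|_{mm'}\le C\delta\ell^4\,(1+r)^{-1/2}e^{-\Gamma}.\tag{6}
$$
*Moreover, $\Gamma=2\|\chi(\gamma-\gamma_0)\bar\chi\|_2^2\,[1+O(\delta^2)]$.*

By Eq. (3), the error in Eq. (6) is relative, even when $e^{-\Gamma}$ is very small.

*Proof.* The last statement follows by expanding the logarithm. For Eq. (6), fix $y<x$ in the two cells, and let $\chi$ now project onto $I=(y,x)$. This changes $\Gamma$ by $O(\delta^2)$. Indeed, it adds or removes rows and columns of $Y=\chi(\gamma-\gamma_0)\bar\chi$ in two cells, and each such step changes $Y^\dagger Y$ or $YY^\dagger$ by $O(\delta^2)$ in trace norm.

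Put $G=1-2\gamma_0$ and $\Lambda=-2(\gamma-\gamma_0)$, and denote their compressions to $L^2(I)$ by $G_I$ and $\Lambda_I$. Both $G_I-1$ and $\Lambda_I$ are trace class.

*(i) Boundary terms.* We have
$$
\operatorname{tr}(1-G_I^2)\le\|\chi G\bar\chi\|_1\le C\ell .\tag{7}
$$
The first inequality follows from $1-G_I^2=\chi G\bar\chi G\chi$. For the second, the partial cells contribute a term of bounded rank and norm. Up to phases, the rest is a combination of four Hankel matrices $1/(i+j+1)$ with $0\le i<r-1$ and $j\ge0$. Writing these entries as $\int_0^\infty e^{-\tau(i+1/2)}e^{-\tau(j+1/2)}d\tau$ bounds each trace norm by
$$
\int_0^\infty\min\{\sqrt r,(2\sinh\tau)^{-1/2}\}\,(2\sinh\tau)^{-1/2}d\tau\le C\ell .
$$

*(ii) Regularization.* Since $G_I$ may be singular, we introduce
$$
Z=G_I+i\ell^{-1}(1-G_I^2).
$$
Functional calculus and Eq. (7) give $\|Z^{-1}\|\le2\ell$, $\|Z^{-1}G_I\|\le1$ and $\|Z-G_I\|_1\le C$. Let $\mu_j$ be the eigenvalues of $G_I$, and choose $b\in(0,\frac12)$ with $\cos\pi b=1/\ell$. Then
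$$
|\det Z|^2\le\prod_j\big[\mu_j^2+\ell^{-2}(1-\mu_j^2)\big]=\big|\det[1+(e^{2\pi ib}-1)\chi\gamma_0\chi]\big|^2\le1 .
$$
For $r\ge1$, the last determinant is affine in the weight of $v^2$ in each of the two partial cells. It is thus a convex combination of $D_{r-1}(b)$, $D_r(b)$ and $D_{r+1}(b)$. Since $b=\frac12-O(1/\ell)$, Eq. (4) gives
$$
|\det Z|\le C(1+r)^{-1/2}.\tag{8}
$$

*(iii) The bulk factor.* We claim that
$$
\det(1+Z^{-1}\Lambda_I)=e^{-\Gamma}[1+O(\delta\ell^2)].\tag{9}
$$
The difference $Z^{-1}-G_I=Z^{-1}(1-G_I^2)(1-i\ell^{-1}G_I)$ has trace norm $O(\ell^2)$. We may therefore replace $Z^{-1}$ by $G_I$ in Eq. (9).

Both $G$ and $G+\Lambda$ square to one, so $G\Lambda+\Lambda G+\Lambda^2=0$. Compressing this identity to $I$ gives
$$
(1+G_I\Lambda_I)^\dagger(1+G_I\Lambda_I)=1-\chi\Lambda\bar\chi\Lambda\chi-\big[\chi G\bar\chi\Lambda\chi+\chi\Lambda\bar\chi G\chi+\Lambda_I(1-G_I^2)\Lambda_I\big].
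$$
By Eq. (7), the bracket has trace norm $O(\delta\ell)$. Hence $|\det(1+G_I\Lambda_I)|=e^{-\Gamma}[1+O(\delta\ell)]$. Finally, $\det(1+\tau G_I\Lambda_I)$ is real because $G_I$ and $\Lambda_I$ are Hermitian, and it does not vanish for $0\le\tau\le1$. It is therefore positive, which proves Eq. (9).

*(iv) The border.* Put
$$
N(x)=1+\|\gamma_0(x,\cdot)\|+\delta^{-1}\|(\gamma-\gamma_0)(x,\cdot)\|,
$$
so that $\int_{\rm cell}N^2\le C$. Divide the first row of the matrix in Eq. (1) by $N(x)$ and its first column by $N(y)$. Call the result $\mathcal T$, or $\mathcal T_0$ when $\gamma=\gamma_0$. Extend $G_I$ and $Z$ by $1$, and $\Lambda_I$ by $0$, on the summand $\mathbb C$. Since $\gamma(x,y)=\int\gamma(x,x')\gamma(x',y)dx'$, and likewise for $\gamma_0$,
$$
\mathcal T_0=G_I+B_0,\qquad \mathcal T=\mathcal T_0+\Lambda_I+B_1 .
$$
Here $B_0$ and $B_1$ have rank at most two, with $\|B_0\|\le C$ and $\|B_1\|\le C\delta$. The operator $B=\mathcal T_0-Z$ has bounded trace norm, and
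$$
\det\mathcal T=\det Z\;\det(1+Z^{-1}\Lambda_I)\;\det(Z^{-1}\mathcal T_0+B_2),
$$
where
$$
B_2=(Z+\Lambda_I)^{-1}(B+B_1)-Z^{-1}B,\qquad\|B_2\|_1\le C\delta\ell^2 .
$$

For a contraction $\mathcal C$, with $\mathcal C-1$ and $Y$ trace class, one has $|\det(\mathcal C+Y)|\le\det(1+|Y|)$. In finite dimensions this follows by writing $Y=\mathcal U|Y|$ and applying the Cauchy-Binet formula and Cauchy-Schwarz inequality to the row $(\mathcal C,\ \mathcal U|Y|^{1/2})$ and the column $(1,\ |Y|^{1/2})$. The general case is a limit of finite compressions.

Now $Z^{-1}\mathcal T_0$ is the contraction $Z^{-1}G_I$ plus a term of rank at most two and norm $O(\ell)$. Thus, for complex $\zeta$,
$$
|\det(Z^{-1}\mathcal T_0+\zeta B_2)|\le C\ell^2e^{|\zeta|\|B_2\|_1}.
$$
By Cauchy's estimate on $|\zeta|=1/\|B_2\|_1$, the values at $\zeta=1$ and $\zeta=0$ differ by $O(\delta\ell^4)$. Equations (2) and (3) give $|\det\mathcal T_0|\le C(1+r)^{-1/2}$. Together with Eqs. (8) and (9), this yields
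$$
\det\mathcal T=e^{-\Gamma}\big[\det\mathcal T_0+O(\delta\ell^4(1+r)^{-1/2})\big].
$$
Multiplying by $N(x)N(y)$ and taking the $L^2$ norm proves Eq. (6). ∎

## III. Laser assisted tunneling at long times and distances

We first show that the driven continuous system has a dressed Fermi sea that is almost exactly periodic in time. Lemma 1 turns this into a statement about the bosons. We then examine how the switch-on affects the coherence, the momentum distribution and the natural orbital occupancies.

We set $\hbar$, the lattice period and twice the atomic mass equal to one. The model of Ref. [8], with the wells placed at the integers, is
$$
h(s)=h_0+\omega x+\kappa\cos(qx-s),\qquad h_0=p^2+V_L\sin^2\pi x-E_0,\qquad s=s_0+\omega t .\tag{10}
$$
The driving period is $T=2\pi/\omega$. We take $q/2\pi\in(0,1)$ rational, with denominator $n$.

The constant $E_0$ is the center of the lowest band, whose dispersion is then $-2\sum_{j\ge1}J_j\cos jk$ with $J=J_1>0$. The second band starts at energy $\Delta$. Let $w$ be the real, even Wannier function of the lowest band [19], and put $We_m=w(\cdot-m)$. From now on, $v$ is the normalized restriction of $w$ to cell $0$. The drive enters through
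$$
f=\int v^2\cos qx\,dx,\qquad A=\frac{2\kappa f}{\omega}\sin\frac q2,\qquad K=J\mathcal J_1(A).
$$
We take $A$ between $0$ and the first positive zero of the Bessel function $\mathcal J_1$, so that $K>0$.

The depth $V_L$ is assumed to exceed a fixed threshold, which ensures that $\Delta$ is large, $E_0\le\Delta$ and $f\ge\frac12$. The small parameters are
$$
\eta=\frac J\omega,\qquad \varepsilon=\frac\omega\Delta+\|e^{2|x|}(w-v)\|+\frac1\omega\sum_{j\ge2}e^{j}|J_j|,\qquad\delta=\eta+\varepsilon .\tag{11}
$$
Standard tight-binding estimates [19,20] give $\varepsilon\to0$ as $V_L\to\infty$ at fixed $\eta$. We use this only to see that our hypotheses can be met. Throughout, $\delta$ is sufficiently small, and constants depend only on $\nu$, $q$ and $A$.

The reference state $\gamma_0(s)$ is that of Sec. II, with
$$
\theta_m(s)=-ms+\frac{\kappa f}\omega\sin(qm-s)+\frac{qm^2}2-\frac{\pi m}2 .
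$$
Its RSPDM $\rho_0(s)$ is that of the ground state of
$$
\hat H_{\rm eff}=-K\sum_m\big(e^{i\phi_m}\hat b_{m+1}^\dagger\hat b_m+{\rm h.c.}\big),\tag{12}
$$
where
$$
\phi_m(s)=\theta_{m+1}-\theta_m=u_m+A\cos u_m-\tfrac\pi2,\qquad u_m=q(m+\tfrac12)-s .\tag{13}
$$
These phases have mean gradient $q$, and the cosine describes the micromotion. For $q=\pi$ and $s\in\pi\mathbb Z$ they reduce to $\phi_m=\pi m-s$, the alternating hopping of Ref. [8].

Let $S$ be the lattice shift, $Se_m=e_{m+1}$, and let $\hat m$ be the lattice position. Let $\beta(u)$ be the periodic function of mean zero with
$$
\beta'(u)=e^{-iu-iA\cos u}+i\mathcal J_1(A).\tag{14}
$$
Define $X_1(s)$ as the anti-Hermitian nearest-neighbor matrix with $(X_1)_{m+1,m}=\beta(u_m)$.

**Lemma 2.** *There are a constant $c_0>0$, a $2\pi$-periodic isometry $\Omega(s):\ell^2\to L^2$, and a translation-invariant Hermitian matrix $E$ such that*
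$$
\|U(t)\Omega(s_0)-\Omega(s)e^{-iEt}\|\le Ce^{-c_0\Delta/\omega}\quad\text{for}\quad0\le t\le t_*=\omega^{-1}e^{c_0\Delta/\omega}.\tag{15}
$$
*The symbol of $E$ is $E(k)=-2K\cos k+O(\omega(\eta^2+\varepsilon))$ in the $C^1$ norm. Furthermore,*
$$
\Omega=VR(1+\eta X_1)+O(\eta^2+\varepsilon),\qquad\|e^{|x-m|/4}(\Omega-VR)e_m\|\le C\delta ,\tag{16}
$$
*and $\Omega$ intertwines translations by $n$ sites up to a scalar phase.*

*Proof.* Call a periodic operator function $B(s)$ *covariant* if translating it by one site gives $B(s+q)$. We use the submultiplicative norms
$$
\|B\|_{(\sigma)}=\sup_{|{\rm Im}\,\zeta|,\,|{\rm Im}\,s|<\sigma}\|e^{i\zeta x}B(s)e^{-i\zeta x}\|,
$$
defined by analytic continuation, with $\hat m$ in place of $x$ on the lattice.

Both steps below use the same identity. If $[\mathcal K_1,X]=-O$, then
$$
e^{-X}(\mathcal K_1+\mathcal K_2+O)e^X=\mathcal K_1+\mathcal K_2+\int_0^1e^{-\tau X}\big([\mathcal K_2,X]+\tau[O,X]\big)e^{\tau X}d\tau .\tag{17}
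$$

*Step 1: the higher bands.* On the circle $|z|=\Delta/2$, the inequality $p^2\le h_0+E_0$ gives $\|p(h_0-z)^{-1}\|\le C\Delta^{-1/2}$. Conjugation by $e^{i\zeta x}$ is unitary for real $\zeta$, and in general adds $-2\zeta p+\zeta^2$ to $h_0$. A Neumann series for imaginary $\zeta$ therefore gives $\|(h_0-z)^{-1}\|_{(1)}\le C/\Delta$. In particular, the band projector $P=WW^\dagger$ satisfies $\|P\|_{(1)}\le C$.

Put $\mathcal D=x-[P,[P,x]]-i\partial_s$, which commutes with $P$. Then
$$
h(s)-i\omega\partial_s=h_0+\omega\mathcal D+B+O .
$$
Here $B$ is block diagonal and $O$ is off-diagonal with respect to $P$. Both are covariant, with $\|\cdot\|_{(3/4)}\le C\omega$. The equation $[h_0,X]=-O$ is solved by
$$
X=\frac1{2\pi i}\oint(h_0-z)^{-1}(1-P)OP(h_0-z)^{-1}dz-{\rm h.c.},
$$
and $\|X\|_{(\sigma)}\le C\|O\|_{(\sigma)}/\Delta$. Cauchy's estimate gives $\|[\mathcal D,X]\|_{(\sigma-a)}\le C\|X\|_{(\sigma)}/a$.

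Apply Eq. (17) with $\mathcal K_1=h_0$ and $\mathcal K_2=\omega\mathcal D+B$. As long as $B$ and $O$ are $O(\omega)$, the remainder has $(\sigma-a)$-norm at most $C\omega\|O\|_{(\sigma)}/(a\Delta)$. We add its diagonal part to $B$, take its off-diagonal part as the new $O$, and repeat.

The first iteration, with $a=\frac18$, leaves a remainder $O(\omega^2/\Delta)$. Afterwards we take $a=C'\omega/\Delta$, with $C'$ large enough that each iteration halves the norm of $O$. We can iterate of order $\Delta/\omega$ times while keeping $\sigma\ge\frac12$. The changes in $B$ sum to $O(\omega^2/\Delta)$, so the bounds hold throughout. The result is a covariant unitary $Y_1=1+O(\omega/\Delta)$ that reduces the off-diagonal part to $O(\omega e^{-2c_0\Delta/\omega})$.

Because $w$ is real and even, $W^\dagger xW=\hat m$. Summing over cells gives $\|W-V\|_{(1)}\le C\varepsilon$. In the Wannier basis, the lowest block is therefore
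$$
\omega(\hat m-i\partial_s)+\kappa f\cos(q\hat m-s)-J(S+S^\dagger)+O(\varepsilon\omega),\tag{18}
$$
with a covariant error measured in $\|\cdot\|_{(1/2)}$.

*Step 2: the time dependence.* From here on we restrict the supremum in the norm to real $s$. Conjugation by $R(s)$ turns Eq. (18) into $-i\omega\partial_s+H(s)$. Up to $O(\varepsilon\omega)$, $H$ is the nearest-neighbor matrix with $H_{m+1,m}=-Je^{-i\phi_m(s)}$. Since
$$
\theta_{m+1}(s+q)-\theta_m(s)=-s-\tfrac q2-\tfrac\pi2
$$
does not depend on $m$, the whole of $H$ is covariant.

Split $H=\bar H+\tilde H$ into its time average and the rest. Apply Eq. (17) with $\mathcal K_1=-i\omega\partial_s$, $\mathcal K_2=\bar H$ and $O=\tilde H$, taking for $X$ the primitive of $-i\tilde H/\omega$ with mean zero. The remainder is covariant, has norm at most $C\delta\|\tilde H\|_{(1/2)}$, and suffers no loss of analyticity. The iteration therefore converges to a covariant unitary $Y_2$ and a time-independent matrix $E$. A covariant matrix that is independent of time is translation invariant.

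The time average of $e^{-i\phi_m}$ is $\mathcal J_1(A)$, and the first generator is $\eta X_1+O(\varepsilon)$. Hence
$$
E=-K(S+S^\dagger)+O(\omega(\eta^2+\varepsilon)),\qquad Y_2=1+\eta X_1+O(\eta^2+\varepsilon).
$$
Set $\Omega=Y_1WRY_2$. The estimates hold in the analytic norm, which gives Eq. (16) and the $C^1$ bound. The translation property follows from $nq\in2\pi\mathbb Z$.

By construction,
$$
(h-i\omega\partial_s)\Omega=\Omega E+O(\omega e^{-2c_0\Delta/\omega}).
$$
The generators of Step 1 have bounded commutators with $h_0$ and $x$, and $E$ and $Y_2$ have bounded commutators with $\hat m$. Thus $\Omega e^{-iEt}$ maps the domain of $\hat m$ into the domains of both $h_0$ and $x$. Duhamel's formula applies there and gives Eq. (15). ∎

Translation invariance means that $F$ commutes with $E$ exactly. The dressed sea $\Omega F\Omega^\dagger$ is thus protected by symmetry, although it is gapless.

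Call a projector *admissible* if it commutes with translation by $n$ sites and its Bloch fibers have rank at most $n$. The ground state $WFW^\dagger$ of the undriven lattice is admissible, as are $\gamma_0(s)$ and $\Omega F\Omega^\dagger$. The evolution preserves admissibility, because $U(t)$ commutes with this translation up to a phase. So do all the phase imprints used below.

**Theorem 1.** *Let $\gamma(0)$ be admissible, with $d=\|\gamma(0)-\Omega(s_0)F\Omega(s_0)^\dagger\|=O(\delta)$. For all $0\le t\le t_*$, and all pairs of cells with $\ell\le c\,\delta^{-1/4}$, the RSPDM of the continuous gas satisfies*
$$
\|\rho(t)-e^{-\Gamma}\rho_0(s)\|_{mm'}\le C\delta\ell^4(1+r)^{-1/2}e^{-\Gamma},\qquad 0\le\Gamma\le C(\delta^2\ell+d^2r),\tag{19}
$$
*where $\Gamma$ is given by Eq. (5).*

*Proof.* Write $\gamma(t)-\gamma_0(s)=L_1+L_2$, with $L_1=\gamma(t)-\Omega F\Omega^\dagger$ and $L_2=\Omega F\Omega^\dagger-\gamma_0$. Lemma 2 and $[E,F]=0$ give
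$$
\|L_1\|\le d+Ce^{-c_0\Delta/\omega},\qquad\|L_2\|\le C\delta .
$$
A difference $L$ of admissible projectors has fibers of rank at most $2n$, so
$$
\|1_{\rm cell}L\|_2^2\le2n\|L\|^2.\tag{20}
$$
Lemma 1 therefore applies, with $C\delta$ in place of $\delta$.

It remains to bound $\Gamma$. Equation (20) gives $\|\chi L_1\|_2^2\le Cr(d^2+e^{-2c_0\Delta/\omega})$. The second term is $O(\delta^2)$, because $\Delta/\omega\ge1/\delta$ and $\ln r\le c\,\delta^{-1/4}$.

For $L_2$, put $\Omega'=\Omega-VR$, and let $\chi'$ be the lattice projector with $\chi V=V\chi'$. The localization in Eq. (16) gives $\|\chi\Omega'-\Omega'\chi'\|_2\le C\delta$, and Eq. (7) gives $\|[\chi',F]\|_2^2\le C\ell$. Applying the Leibniz rule to $L_2=\Omega'F\Omega^\dagger+VRF\Omega'^\dagger$ yields $\|[\chi,L_2]\|_2^2\le C\delta^2\ell$. The last statement of Lemma 1 completes the proof. ∎

The ground state is thus realized up to distances of order $d^{-2}$, and $d$ is set by the preparation. We consider three preparations, in which a phase imprint means an instantaneous multiplication by a phase that is constant on each cell.

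*Sudden start.* We take the undriven ground state, imprint the phases $\theta_m(s_0)$, and switch on the tilt and the drive. Then $\gamma(0)=\gamma_0(s_0)+O(\varepsilon)$, so $d=O(\delta)$.

*Compensated start.* We switch on the tilt one period before the drive. By Step 1 with $\kappa=0$ and first-order perturbation theory in $J$, evolution over half a period maps $V$ to
$$
V(-1)^{\hat m}[1-2\eta(S-S^\dagger)]+O(\eta^2+\varepsilon).
$$
Let $D$ and $D'$ be diagonal unitaries with phase increments $\alpha_m$ and $\alpha_m'$ from site $m$ to site $m+1$. At $t=-T,-T/2,0$ we imprint $D^\dagger$, $D'^\dagger D(-1)^{\hat m}$ and $R(s_0)D'(-1)^{\hat m}$, respectively. This maps $V$ to $VR(s_0)(1+\eta X)+O(\eta^2+\varepsilon)$, where $X$ is the anti-Hermitian nearest-neighbor matrix with
$$
X_{m+1,m}=-2(e^{i\alpha_m}+e^{i\alpha_m'}).
$$
The right side takes every complex value of modulus at most $4$. Equation (14) and Parseval's identity give $|\beta|\le\pi/\sqrt3$. We can therefore choose $n$-periodic increments with $X=X_1(s_0)$, and Eq. (16) gives $d=O(\eta^2+\varepsilon)$. For $\varepsilon\lesssim\eta^2$, the coherence extends to distances of order $(\omega/J)^4$.

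*Dressed start.* If $\gamma(0)$ is the dressed sea itself, then $d=0$. The $r^{-1/2}$ law then persists up to $r\sim\exp(c\,\delta^{-1/4})$ for all $t\le t_*$.

No imprint is used in Ref. [8]. The next statement says when it can be omitted.

**Proposition.** *Start from $\gamma(0)=WFW^\dagger$. If $e^{i\phi_m(s_0)}=1$ for all $m$, this is the sudden start. Otherwise, as $\delta\to0$, a nonvanishing density of fermions stays outside the sea $\gamma_0(s)$ for all $t\le t_*$. The matching condition holds exactly in the following cases:*
$$
\begin{aligned}
&q=\pi, && A=\pi/2, && u_0(s_0)\in\pi\mathbb Z;\\
&q=2\pi/3\ \text{or}\ 4\pi/3, && A=4\pi/(3\sqrt3), && u_0(s_0)\in\tfrac\pi2+\tfrac{2\pi}3\mathbb Z .
\end{aligned}\tag{21}
$$

*Proof.* Under the condition, $R(s_0)$ is a scalar, which proves the first claim. In general, the density outside the sea is half the trace per site of $[\gamma(t)-\gamma_0(s)]^2$. By Lemma 2, $\gamma_0(s)=U\gamma_0(s_0)U^\dagger+O(\delta)$. Up to $O(\delta)$, the density therefore equals half the trace per site of $[F-R(s_0)FR(s_0)^\dagger]^2$. The nearest-neighbor entries alone contribute
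$$
\frac{\sin^2\pi\nu}{\pi^2}\,\frac1n\sum_{m=1}^n|e^{i\phi_m(s_0)}-1|^2,
$$
which proves the second claim.

To solve the condition, relabel the $n$ values of $u_m$ as $u_j=u_0+2\pi j/n$. We need $u_j+A\cos u_j\equiv\pi/2\pmod{2\pi}$. The numbers $y_j=(nA/2\pi)(\cos u_{j+1}-\cos u_j)$ are then integers congruent to $-1$ modulo $n$, and they satisfy
$$
y_{j+1}+y_{j-1}=2\cos(2\pi/n)\,y_j .
$$
The algebraic integer $2\cos(2\pi/n)$ is thus rational, hence an integer, so $n\in\{2,3,4,6\}$. Reducing modulo $n$ shows that $n$ divides $2-2\cos(2\pi/n)$, which leaves $n=2$ and $n=3$. Adding the $n$ conditions fixes $u_0$ as in Eq. (21). Substitution then gives $A\equiv\pi/2$ for $n=2$, and $\sqrt3A/2\equiv2\pi/3$ for $n=3$, modulo $2\pi$. Each has one solution in the allowed range, and it satisfies all the conditions. ∎

The parameters of Ref. [8] correspond to $q=\pi$, $u_0(s_0)=\pi$ and $A=1.7f$. At their depth of ten recoil energies, the harmonic estimate $f\approx e^{-1/(4\sqrt{10})}$ gives $A\approx1.57$. That simulation thus lies at, or very near, the first solution in Eq. (21). The Proposition is also consistent with the sensitivity to the initial phase seen in Ref. [9].

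We now compute $\Gamma$ for the sudden start. Expand
$$
\beta(u_m(s_0))=\sum_Q\beta_Qe^{iQm},
$$
where $Q$ runs over the multiples of $2\pi/n$ modulo $2\pi$. Define
$$
a_Q(k)=\beta_Qe^{-i(k+Q)}-\overline{\beta_{-Q}}\,e^{ik},\qquad v_Q(k)=2K[\sin(k+Q)-\sin k].
$$

**Theorem 2.** *For the sudden start, let $\eta\to0$, $\varepsilon/\eta\to0$ and $r\to\infty$, with $\nu$, $q$, $A$ and $s_0$ fixed. Uniformly in $t\le t_*$ and in the position of the cells,*
$$
\Gamma=2\eta^2\sum_{Q\ne0}\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,|a_Q(k)|^2[F(k)-F(k+Q)]^2\min\{r,\,t|v_Q(k)|\}+o(\eta^2r).\tag{22}
$$

*Proof.* Equation (16) gives $\gamma(0)=\Omega(F-\eta[X_1,F])\Omega^\dagger+O(\eta^2+\varepsilon)$ at $s=s_0$. By Eqs. (15) and (16),
$$
\gamma(t)-\gamma_0(s)=\eta\,VR\big([X_1(s),F]-Y\big)R^\dagger V^\dagger+O(\eta^2+\varepsilon),
$$
where $Y=e^{-iEt}[X_1(s_0),F]e^{iEt}$. The remainder has fibers of bounded rank, so its block $\chi(\cdot)\bar\chi$ has squared Hilbert-Schmidt norm $o(\eta^2r)$. The entries of $[X_1(s),F]$ decay as the inverse distance, so that term gives $O(\eta^2\ell)$. Since $\|\chi'Y\|_2^2\le Cr$, Lemma 1 yields
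$$
\Gamma=2\eta^2\|\chi'Y\bar\chi'\|_2^2+o(\eta^2r).
$$

The operator $Y$ sends momentum $k$ to $k+Q$ with amplitude
$$
y_Q(k)=a_Q(k)[F(k)-F(k+Q)]\,e^{-it[E(k+Q)-E(k)]}.
$$
Its entries are thus $Y_{m,m-j}=\sum_Qe^{iQm}\hat y_Q(j)$, where $\hat y_Q(j)$ are the Fourier coefficients. For each $j$, the block $\chi'Y\bar\chi'$ contains $\min\{r,|j|\}$ consecutive values of $m$. Cross terms with different $Q$ give bounded geometric sums, so
$$
\|\chi'Y\bar\chi'\|_2^2=\sum_Q\sum_j\min\{r,|j|\}\,|\hat y_Q(j)|^2+O(1).
$$

Put $L=r+Jt$. To prove uniformity, it suffices to consider sequences along which $Jt/L$ has a limit $\sigma\in[0,1]$. The measure with weights $|\hat y_Q(j)|^2$ at the points $j/L$ has Fourier transform
$$
\int\frac{dk}{2\pi}\,y_Q(k+\zeta/L)\,\overline{y_Q(k)}\ \longrightarrow\ \int\frac{dk}{2\pi}\,|y_Q(k)|^2e^{-i\zeta\sigma v_Q(k)/J}.
$$
Here we used $E'(k)=2K\sin k+o(J)$ and the continuity of translations in $L^2$. By Lévy's theorem, the measure converges weakly to the distribution of $\sigma v_Q/J$ under $|y_Q|^2dk/2\pi$.

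We integrate the function $z\mapsto\min\{1,|z|L/r\}$ against it. If $\sigma<1$, this function converges uniformly. If $\sigma=1$, it tends to one uniformly away from $z=0$. The limiting measure then has no atom at zero, because $v_Q$ has isolated zeros for $Q\neq0$. In both cases Eq. (22) follows. ∎

For $Jt\gg r$, Eq. (22) becomes $\Gamma=r/\xi+o(\eta^2r)$, with
$$
\xi^{-1}=2\eta^2\sum_{Q\ne0}\int_{-\pi}^{\pi}\frac{dk}{2\pi}|a_Q(k)|^2[F(k)-F(k+Q)]^2 .\tag{23}
$$

Consider the protocol of Ref. [8], with $q=\pi$ and $A=\pi/2$. Only $Q=\pi$ contributes. Integrating Eq. (14) gives $\beta(\pi)-\beta(0)=-2i\sin A/A$. Hence $\beta_\pi=\pm2i/\pi$ and $|a_\pi(k)|=(4/\pi)|\sin k|$. With $k_0=\pi\min\{\nu,1-\nu\}$ we obtain
$$
\Gamma=\frac{64\eta^2}{\pi^3}\int_0^{k_0}\sin^2k\,\min\{r,\,4Kt\sin k\}\,dk+o(\eta^2r),\qquad
\xi=\frac{\pi^3\,(\omega/J)^2}{16\,(2k_0-\sin2k_0)}.\tag{24}
$$
At half filling, $\xi=(\pi\omega/4J)^2$. On this scale the late-time RSPDM decays as $c_\nu r^{-1/2}e^{-r/\xi}$. The crossover takes a time $Kt\sim\xi$, whereas the ten periods of Ref. [8] amount to $Kt\approx0.7$.

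Finally, we turn to the observables compared in Ref. [8]. Let $\rho^M$ be the RSPDM restricted to $M\ge2$ consecutive cells, with $\delta\ln^4M$ small. Summing Eq. (19) over $r$ by the Schur test gives
$$
\|\rho^M(t)-\rho_0^M(s)\|\le C\sqrt M\,\big(\delta\ln^4M+d^2M\big).\tag{25}
$$
This bounds the error in the occupation of every normalized orbital, and in particular in the momentum distribution per site. By Weyl's inequality it also bounds the error in every natural orbital occupancy. By Eq. (3), the largest ground-state occupancy is of order $\sqrt M$. The quasi-condensate is therefore reproduced whenever $M\ll d^{-2}$.

For larger windows the sudden start behaves differently. Take the limit of Theorem 2 with $\xi$ finite, $\xi\ll M\ll Jt$, $t\le t_*$ and $\delta\ln^4M\to0$. Such times exist because $\omega t_*\ge e^{c_0/\varepsilon}$. Then the largest occupancy is
$$
\lambda_1=2c_\nu\sqrt{\pi\xi}\,[1+o(1)].\tag{26}
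$$
To see this, note that $\Gamma=o(1)$ for $r\le1/\eta$, and $\Gamma=(r/\xi)[1+o(1)]$ for $1/\eta\le r\le M$. The row sums of the nonnegative symmetric matrix $g_1(m-m')e^{-\Gamma}$ are thus asymptotically at most
$$
2c_\nu\int_0^\infty r^{-1/2}e^{-r/\xi}dr=2c_\nu\sqrt{\pi\xi}.
$$
They attain this value asymptotically for all rows farther than $\sqrt{M\xi}$ from the ends. The Schur test and a constant trial vector give matching upper and lower bounds. The error in Eq. (19) is smaller by a factor $O(\delta\ln^4M)$, which proves Eq. (26).

For the protocol of Ref. [8] at half filling, Eq. (26) gives $\lambda_1\approx0.819\,\omega/J$, independently of the number of atoms in the window.

## IV. Conclusion and outlook

We have proved that a continuous Tonks-Girardeau gas with laser assisted tunneling follows the HCB ground state for exponentially long times. The distance over which it does so is set by the preparation. For the sudden switch-on of Ref. [8] it is given by Eq. (24), and the quasi-condensate occupancy saturates in larger systems. Three phase imprints extend it to order $(\omega/J)^4$, for every rational phase gradient.

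The results are asymptotic and concern the bulk. We have not evaluated the constants or treated hard walls. Equations (22)–(24) require $\varepsilon\ll\eta$, and hence a deeper lattice than the one simulated in Ref. [8]. Outside that regime, interband excitations also contribute to $\Gamma$, but Theorem 1 still applies as long as $\delta$ is small.

Lemma 1 does not depend on the form of the drive, so it can be applied to other weak quenches of the gas. At finite interaction strength the fermionic momentum occupations are no longer conserved. It remains open how much of the stability found here survives in that case.

## References

[1] J. Dalibard, F. Gerbier, G. Juzeliūnas, and P. Öhberg, Rev. Mod. Phys. **83**, 1523 (2011); A. Eckardt, Rev. Mod. Phys. **89**, 011004 (2017).

[2] D. Jaksch and P. Zoller, New J. Phys. **5**, 56 (2003); A. R. Kolovsky, Europhys. Lett. **93**, 20003 (2011).

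[3] M. Aidelsburger *et al.*, Phys. Rev. Lett. **111**, 185301 (2013); H. Miyake *et al.*, Phys. Rev. Lett. **111**, 185302 (2013).

[4] C. J. Kennedy, W. C. Burton, W. C. Chung, and W. Ketterle, Nat. Phys. **11**, 859 (2015).

[5] T. Kuwahara, T. Mori, and K. Saito, Ann. Phys. **367**, 96 (2016); D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[6] S. Mondal, P. M. Schindler, and M. Bukov, arXiv:2610.28336.

[7] M. Girardeau, J. Math. Phys. **1**, 516 (1960); M. D. Girardeau and E. M. Wright, Phys. Rev. Lett. **84**, 5691 (2000).

[8] K. Lelas, N. Drpić, T. Dubček, D. Jukić, R. Pezer, and H. Buljan, arXiv:1609.03553.

[9] H. Hiyane, G. Žlabys, T. Busch, and S. Watabe, arXiv:2412.17443.

[10] M. Bukov and A. Polkovnikov, Phys. Rev. A **90**, 043613 (2014); N. Goldman, J. Dalibard, M. Aidelsburger, and N. R. Cooper, Phys. Rev. A **91**, 033632 (2015).

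[11] C. E. Creffield and F. Sols, arXiv:1212.4384.

[12] S. Xu and C. Wu, Phys. Rev. Lett. **120**, 096401 (2018); Q. Gao and Q. Niu, Phys. Rev. Lett. **127**, 036401 (2021).

[13] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[14] M. Rigol, A. Muramatsu, and M. Olshanii, Phys. Rev. A **74**, 053616 (2006); A. Lazarides, A. Das, and R. Moessner, Phys. Rev. Lett. **112**, 150401 (2014).

[15] P. Calabrese and J. Cardy, Phys. Rev. Lett. **96**, 136801 (2006); P. Calabrese, F. H. L. Essler, and M. Fagotti, Phys. Rev. Lett. **106**, 227203 (2011).

[16] A. Lenard, J. Math. Phys. **5**, 930 (1964); **7**, 1268 (1966).

[17] B. M. McCoy, Phys. Rev. **173**, 531 (1968); A. A. Ovchinnikov, Phys. Lett. A **366**, 357 (2007).

[18] P. Deift, A. Its, and I. Krasovsky, Ann. of Math. **174**, 1243 (2011), arXiv:0905.0443; see also arXiv:1206.1292.

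[19] W. Kohn, Phys. Rev. **115**, 809 (1959).

[20] B. Simon, Ann. Phys. **158**, 415 (1984); A. Outassourt, J. Funct. Anal. **72**, 65 (1987).
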